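# A short proof of the Kryzhevich–Stepanov recurrence theorem for incompressible flows

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kryzhevich and Stepanov proved that a bounded incompressible vector field on $\mathbb R^d$ with vanishing mean drift has an arbitrarily small perturbation for which every point is nonwandering. We give a short, elementary proof. The perturbation is an explicit local average of the field, and the perturbed flow preserves a finite measure, so recurrence follows from the pigeonhole principle. The perturbation is small in the Lipschitz norm whenever the field is Lipschitz.

## 1. Introduction

Throughout, $V\colon\mathbb R^d\to\mathbb R^d$ is bounded and locally Lipschitz, and $\operatorname{div}V=0$ almost everywhere. Put $Q=[0,1]^d$ and

$$
\overline V_t(x)=\int_Q V(x+ty)\,dy\qquad(t\ge0).
$$

Thus $\overline V_0=V$, and $\overline V_t(x)$ is the mean of $V$ over the cube $x+[0,t]^d$. The field has *vanishing mean drift* if $\|\overline V_\ell\|_\infty\to0$ as $\ell\to\infty$.

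A point is *nonwandering* for a flow $\varphi_t$ if each of its neighbourhoods $U$ satisfies $\varphi_t(U)\cap U\ne\emptyset$ for arbitrarily large $t$. We write $\|F\|_{\rm Lip}=\|F\|_\infty+\operatorname{Lip}F$, and use the operator norm for matrices.

**Theorem 1.** *Let $V$ have vanishing mean drift, and let $\varepsilon>0$. There is a vector field $W$ with the following properties.*

- **(a)** *$W\in C^{1,\beta}_{\rm loc}$ for every $\beta\in(0,1)$.*
- **(b)** *$\|W\|_\infty\le\varepsilon$ and $\|\operatorname{div}W\|_\infty\le\varepsilon$.*
- **(c)** *If $V$ is globally Lipschitz, then $\|W\|_{\rm Lip}\le\varepsilon$.*
- **(d)** *The flow of $V+W$ preserves a finite measure with a smooth positive density.*
- **(e)** *Every point of $\mathbb R^d$ is nonwandering for $V+W$.*

### Previous results

Burago, Ivanov and Novikov [BIN] proved that a fish with arbitrarily small swimming speed can travel between any two points in such a current. Kryzhevich and Stepanov [KS, Theorem 4.8 and Remark 4.10] then proved (a), (b) and (e). They also proved (c) under the additional assumption that $V$ is $C^1$ with uniformly continuous derivatives. From this they deduced the controllability theorem of [BIN] and a closing lemma.

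(The statement in [KS] reads "every $\beta>0$". The range proved there, in Lemma 4.6, is $\beta<1$, as in (a). An exponent $\beta>1$ would force $W$ to be constant.)

The proof in [KS] is the only one I know of; the sequel [KS2] uses the theorem by quotation. That proof solves a Poisson equation on all of $\mathbb R^d$ to make the infinite measure $(|x|^2+\alpha^2)^{-p}dx$ invariant, where $(d-1)/2<p<d/2$. It requires:

- flux estimates through large boxes, discs and spherical caps, starting from a lemma of [BIN];
- weighted estimates of Newtonian potentials, first for $W$ and then for its derivatives;
- elliptic regularity;
- an extension of Poincaré's recurrence theorem to infinite measures of slow growth.

### What is new

The proof below needs none of these four ingredients. It rests on the explicit formula (1) for $W$, and uses only basic real analysis and the basic theory of ordinary differential equations. It also gives more than [KS]: the invariant measure is finite, (c) needs no continuity of $DV$, and $W(x)$ depends only on the values of $V$ in a cube of fixed size at $x$.

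The idea is that $V$, up to the small error $\overline V_\ell$, is the divergence of a *bounded* skew-symmetric matrix field $A$. For any smooth positive weight $\psi$, the field $\psi^{-1}\operatorname{Div}(\psi A)$ is divergence-free with respect to $\psi\,dx$. It differs from $\operatorname{Div}A$ by $A\nabla\log\psi$, and there are integrable weights with $\nabla\log\psi$ as small as we like.

The plan of making a slowly varying density invariant comes from [KS]. Skew-symmetric potentials are standard in homogenization; see, for example, [F]. Our formula for $A$ is the homotopy formula for translations, averaged over a cube, in the manner of de Rham's regularization [dR]. Fields of the form $\psi^{-1}\operatorname{Div}(\psi A)$ are familiar from nonreversible sampling [MCF].

## 2. Proof of Theorem 1

For $a,b\in\mathbb R^d$, let $a\wedge b$ be the skew-symmetric matrix with entries $a_ib_j-b_ia_j$. Its norm is at most $2|a||b|$. For a matrix field $A$, put $(\operatorname{Div}A)_i=\sum_j\partial_jA_{ij}$.

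Fix $\ell,\delta>0$, to be chosen in Step 5. Let

$$
h(x)=\sqrt{1+|x|^2},\qquad \psi=e^{-\delta h},
$$

and define

$$
B_t(x)=\int_Q y\wedge V(x+ty)\,dy,\qquad
A=\int_0^\ell B_t\,dt,\qquad
\boxed{\,W=-\overline V_\ell-\delta A\nabla h\,}.
\tag{1}
$$

Since $|\nabla h|\le1$, the field $W$ is bounded. Put $X=V+W$.

### Step 1. Moving a cube

Let $p(y)$ be one of the functions $1,y_1,\dots,y_d$, and let $t>0$ and $0<\beta\le1$. Suppose that $f$ is measurable, scalar or vector valued, and that $|f|\le K$ almost everywhere on $(x+tQ)\cup(x'+tQ)$. Then

$$
\left|\int_Q p(y)f(x'+ty)\,dy-\int_Q p(y)f(x+ty)\,dy\right|
\le 3dK\left(\frac{|x'-x|}{t}\right)^{\beta}.
\tag{2}
$$

To see this, put $a=(x'-x)/t$. If $|a|\ge1$, the trivial bound $2K$ suffices. Otherwise write the first integral as $\int_{Q+a}p(y-a)f(x+ty)\,dy$. On $Q\cap(Q+a)$, the weights $p(y-a)$ and $p(y)$ differ by at most $|a|$. The symmetric difference of the two cubes has volume at most $2d|a|$, and each weight is bounded by $1$ on its own cube. So the left side of (2) is at most $(1+2d)K|a|\le3dK|a|^\beta$.

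### Step 2. Regularity

By Rademacher's theorem, for every $x$ and every $t>0$, the field $V$ is differentiable at $x+ty$ for almost every $y$. Its difference quotients are locally bounded. By dominated convergence, we may therefore differentiate $\overline V_t$, $B_t$ and $A$ under the integral sign.

Each entry of $\partial_k\overline V_t$ or $\partial_kB_t$ is an integral $\int_Qp(y)\,\partial_kV_j(x+ty)\,dy$, or a difference of two such integrals. Apply (2) with $f=\partial_kV_j$, which is locally bounded. On any fixed ball, these entries are then $\beta$-Hölder with constant $Ct^{-\beta}$, where $C$ does not depend on $t\in(0,\ell]$.

For $\beta<1$ we have $\int_0^\ell t^{-\beta}dt<\infty$, so $\partial_kA=\int_0^\ell\partial_kB_t\,dt$ is also $\beta$-Hölder on that ball. Thus $\overline V_\ell$, $A$ and $W$ belong to $C^{1,\beta}_{\rm loc}$. This proves (a).

### Step 3. The main identity

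Since $\operatorname{div}V=0$, for $t>0$ we have

$$
\operatorname{Div}B_t(x)
=\int_Q\Big[y\,(\operatorname{div}V)(x+ty)-DV(x+ty)\,y\Big]\,dy
=-\partial_t\overline V_t(x).
$$

The function $t\mapsto\overline V_t(x)$ is Lipschitz on $[0,\ell]$, so integration in $t$ gives

$$
\operatorname{Div}A=V-\overline V_\ell .
$$

By the product rule,

$$
\operatorname{Div}(\psi A)=\psi\operatorname{Div}A+A\nabla\psi
=\psi\,\big(V-\overline V_\ell-\delta A\nabla h\big)=\psi X .
$$

As $A$ is skew-symmetric, it follows that, in the sense of distributions,

$$
\operatorname{div}(\psi X)=\sum_{i,j}\partial_i\partial_j(\psi A_{ij})=0 .
\tag{3}
$$

### Step 4. Recurrence

The field $X$ is bounded and locally Lipschitz. It therefore has a complete flow $\varphi_t(x)$, which is locally Lipschitz in $(t,x)$. By (3) and Liouville's theorem, this flow preserves $\mu=\psi\,dx$.

Here is a proof of Liouville's theorem at this regularity. For $f\in C^1_c(\mathbb R^d)$, put $u(t,x)=f(\varphi_t(x))$. This function is locally Lipschitz and has compact support in $x$, uniformly for bounded $t$. Differentiating $u(t+s,x)=u(t,\varphi_s(x))$ at $s=0$ gives $\partial_tu=X\cdot\nabla_xu$ wherever $u$ is differentiable, hence almost everywhere. By mollification, (3) may be tested against compactly supported Lipschitz functions. Therefore

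$$
\int f\circ\varphi_T\,d\mu-\int f\,d\mu
=\int_0^T\!\!\int_{\mathbb R^d}\psi X\cdot\nabla_xu\,dx\,dt=0 .
$$

So $\mu$ is invariant. It is finite because $\psi(x)\le e^{-\delta|x|}$. This proves (d).

Now let $U$ be a nonempty open set and let $T>0$. The sets $\varphi_{nT}(U)$, $n=0,1,2,\dots$, all have the same positive measure. Since $\mu$ is finite, two of them meet. Hence $\varphi_{kT}(U)\cap U\ne\emptyset$ for some $k\ge1$. As $T$ is arbitrary, this proves (e).

### Step 5. Smallness

For $y\in Q$ we have $|y|\le d$. So (1) gives

$$
\|A\|_\infty\le2d\ell\,\|V\|_\infty,\qquad
\operatorname{Lip}A\le2d\ell\,\operatorname{Lip}V .
$$

Inequality (2), with $p=1$, $f=V$ and $\beta=1$, gives $\operatorname{Lip}\overline V_\ell\le3d\|V\|_\infty/\ell$. We also have $|\nabla h|\le1$, and $D^2h=h^{-1}(I-h^{-2}xx^{\mathsf T})$ has norm at most $1$. Consequently,

$$
\|W\|_\infty\le\|\overline V_\ell\|_\infty+2d\,\delta\ell\,\|V\|_\infty ,
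\tag{4}
$$

and, if $V$ is globally Lipschitz,

$$
\operatorname{Lip}W\le\frac{3d\,\|V\|_\infty}{\ell}+2d\,\delta\ell\,\|V\|_{\rm Lip}.
\tag{5}
$$

Finally, (3) says that $\operatorname{div}W=\delta\,\nabla h\cdot X$, so

$$
\|\operatorname{div}W\|_\infty\le\delta\,\big(\|V\|_\infty+\|W\|_\infty\big).
\tag{6}
$$

Choose $\ell$ so large that the first terms on the right of (4) and (5) are at most $\varepsilon/4$. This is the only use of vanishing mean drift. Then choose $\delta$ so small that the second term in (4), the second term in (5) when it applies, and $\delta(\|V\|_\infty+\varepsilon)$ are all at most $\varepsilon/4$. Now (4)–(6) give (b) and (c). ∎

## 3. The two applications

The proof of Theorem 1 is complete. We now recover the two theorems that [KS] deduce from it.

### Controllability

The next statement contains [KS, Theorem 4.11], which is the theorem of [BIN]. It needs a bound on the mean drift at only one scale. For comparison, [BIN, Remark 1.5] asks that the mean drift at all large scales lie below a threshold depending on $d$ and $\|V\|_\infty$. The passage from recurrence to controllability is classical [J, Chapter 4]; we include a direct argument.

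**Corollary 2.** *Suppose that $\|\overline V_\ell\|_\infty<\varepsilon$ for some $\ell>0$. Then any point of $\mathbb R^d$ can be joined to any other by a solution of $\dot x=V(x)+u(t)$, with $u$ piecewise continuous and $|u|\le\varepsilon$.*

*Proof.* By (4), we can choose $\delta$ so that $\eta=\varepsilon-\|W\|_\infty>0$. Steps 1–4 hold for all $\ell$ and $\delta$, so every point is nonwandering for $X=V+W$. Call a piecewise $C^1$ path $\gamma$ *admissible* if $|\dot\gamma-X(\gamma)|\le\eta$. For such a path, $u=\dot\gamma-V(\gamma)$ is a control of the required kind.

Fix $x$. Let $K$ be a Lipschitz constant of $X$ on the ball $D$ of radius $\|X\|_\infty+3$ about $x$. Choose $r\in(0,1]$ with $2r(1+K)\le\eta$, and let $U$ be the open ball of radius $r$ about $x$. Since $x$ is nonwandering, there are $z\in U$ and $T\ge2$ with $\varphi_T(z)\in U$.

For $a,b\in U$, put

$$
e(t)=(1-t)_+\,(a-z)+(t-T+1)_+\,\big(b-\varphi_T(z)\big),\qquad 0\le t\le T,
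$$

where $s_+=\max(s,0)$. The path $\gamma(t)=\varphi_t(z)+e(t)$ runs from $a$ to $b$, and $|e|,|\dot e|\le2r$. The term $e$ vanishes outside $[0,1]\cup[T-1,T]$, and on these two intervals both $\varphi_t(z)$ and $\gamma(t)$ lie in $D$. Hence

$$
|\dot\gamma-X(\gamma)|\le|\dot e|+K|e|\le\eta .
$$

Thus mutual reachability by admissible paths is an equivalence relation with open classes. Since $\mathbb R^d$ is connected, there is only one class. ∎

The strict inequality cannot be relaxed. If $V$ is constant with $|V|=\varepsilon$, then $V\cdot x$ is nondecreasing along every controlled path.

### The closing lemma

As in [KS], this application uses Pugh's closing lemma. We need it only for recurrent points, that is, points lying in their own $\omega$-limit set. See [P], and [PR] for noncompact manifolds.

> Let $X$ be a bounded $C^1$ vector field on $\mathbb R^d$, let $z$ be a recurrent point of $X$, and let $\eta>0$. Then some $C^1$ field $Z$ with $\|Z-X\|_{\rm Lip}\le\eta$ has a periodic or stationary point $q$ with $|q-z|\le\eta$.

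**Corollary 3** ([KS, Theorem 4.14]). *Let $V$ have vanishing mean drift, and suppose that it is globally Lipschitz and $C^1$, with $DV$ uniformly continuous. For every $x_0\in\mathbb R^d$ and $\varepsilon>0$, there is a $C^1$ field $Y$ with $\|Y\|_{\rm Lip}\le\varepsilon$ such that $x_0$ is periodic or stationary for $V+Y$.*

*Proof.* Take $W$ from Theorem 1 with $\|W\|_{\rm Lip}\le\varepsilon/3$, and put $X=V+W$. By uniform continuity of $V$ and $DV$, there is $\eta\in(0,\varepsilon/3]$ such that $\|V(\cdot+a)-V\|_{\rm Lip}\le\varepsilon/3$ whenever $|a|\le2\eta$.

By (d) and the classical Poincaré recurrence theorem, almost every point is recurrent for $X$. Choose a recurrent point $z$ with $|z-x_0|\le\eta$, and take $Z$ and $q$ from the closing lemma. Put $a=q-x_0$ and $Y=Z(\cdot+a)-V$. Then $x_0$ is periodic or stationary for $V+Y=Z(\cdot+a)$. Since $|a|\le2\eta$,

$$
\|Y\|_{\rm Lip}\le\|Z-X\|_{\rm Lip}+\|W\|_{\rm Lip}+\|V(\cdot+a)-V\|_{\rm Lip}\le\varepsilon .
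$$

∎
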